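\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Bisections with divides and the Hopf flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A $4$-manifold which has been suitably cut into $1$-handlebodies can be described by curves on a surface. This idea underlies the trisections of Gay and Kirby~\cite{GK} and the multisections of Islambouli and Naylor~\cite{IN}. Lambert-Cole, Meier and Starkston showed that closed symplectic $4$-manifolds have trisections with Weinstein sectors~\cite{LMS}. Islambouli and Starkston then introduced \emph{multisections with divides}, whose $3$-dimensional pieces are also geometrically standard, and proved that every $4$-dimensional Weinstein domain has one~\cite{IS}.

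This article gives a short proof of their theorem. We prove its stronger form, in which there are only two sectors, so we recall just that case of the definition. Weinstein domains are assumed to be connected.

\begin{definition}[\cite{IS}]\label{def:bisection}
Let $(W,\omega)$ be a symplectic filling of $(\partial W,\xi)$. A splitting $W=W_1\cup W_2$ is a \textbf{bisection with divides} if the following hold.
\begin{itemize}
\item Each $W_i$ is diffeomorphic to some $\natural_{k_i}S^1\times D^3$.
\item $H_1=W_1\cap\partial W$, $H_2=W_1\cap W_2$ and $H_3=W_2\cap\partial W$ are $3$-dimensional handlebodies with a common boundary $\Sigma$.
\item The restriction of $\omega$ makes $W_i$ a symplectic filling of a contact structure $\xi_i$ on $\partial W_i$.
\item $H_1\cup H_2$, $H_2\cup H_3$ and $H_1\cup H_3$ are contact Heegaard splittings for $\xi_1$, $\xi_2$ and $\xi$ respectively. That is, in each case both handlebodies are standard neighborhoods of Legendrian graphs.
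\end{itemize}
\end{definition}

\begin{remark}\label{rem:corners}
The sectors have corners along $\Sigma$. For each sector we will find a Liouville vector field for $\omega$ which points strictly out of both faces. Rounding the corner transversely to this field gives a Liouville domain, which is in particular a strong filling. The flow identifies the rounded boundary with $\partial W_i$, and on each face $\xi_i$ is the kernel of the Liouville form.
\end{remark}

\begin{theorem*}[Islambouli--Starkston]
If $W$ is a compact Weinstein domain of dimension $4$, then $W$ has a bisection with divides, and so in particular a multisection with divides.
\end{theorem*}

We know of three earlier proofs. The first proof in~\cite{IS} puts a handle diagram in Gompf's standard form, adds Legendrian tunnels by a six-step procedure, and follows the dividing set through a list of local pictures. The second proof in~\cite{IS} starts from the Lefschetz fibration provided by Loi and Piergallini~\cite{LP}, and usually produces many sectors. Aranda, Cahn, Roy and Zhang~\cite{ACRZ} start from the branched covering provided by~\cite{LP} and apply their bridge position theorem to the branch surface.

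The proof given here uses no front diagrams, and no existence theorem for open books, Lefschetz fibrations or branched coverings. The whole decomposition comes from one function $f\colon S^3\to\C$. We set $f=1$ on the attaching link and require $f$ to rotate at constant speed under the Hopf flow. Stokes' theorem shows that there is such a function with only positive zeros. The second sector is then
\[
W_2=\{\sqrt r\,\operatorname{Re}f\geq\delta\}\cup(2\text{-handles}),
\]
where $r$ is the symplectization coordinate and $\delta$ is small. Its Liouville form is the given one minus a small multiple of $d(\sqrt r\,\operatorname{Im}f)$.

Several ingredients have precedents. The smooth shape of the bisection is that of the first proof in~\cite{IS}, which follows~\cite{GK}, and both proofs recognize contact handlebodies by the criterion of Giroux and Torisu. Links were placed on fibers of torus links by Lyon~\cite{Lyon}, and in the Stein and contact settings by Akbulut--Ozbagci~\cite{AO}, Plamenevskaya~\cite{Pla} and Stipsicz~\cite{Sti}, using square bridge position. Lemma~\ref{l:hopf} replaces that construction by an elementary version, for immersed curves in $S^2$, of the idea of Auroux, Gayet and Mohsen~\cite{AGM}. See~\cite{CDvK} for open books on prequantization bundles, and~\cite{CHR} for Legendrian links in Birkhoff sections. Trading $1$-handles for contact $(+1)$-surgeries is standard~\cite{DG}. Inequality~\eqref{eq:positive} is of the kind used by Bourgeois~\cite{Bou}, and tilting a Liouville field by a Hamiltonian field is familiar from Liouville sectors~\cite{GPS}.

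Section~\ref{s:contact} states the background we need and constructs $f$. Section~\ref{s:existence} proves the theorem, and Section~\ref{s:questions} raises two questions.

\section{Contact Heegaard splittings and the Hopf flow}\label{s:contact}

We use basic convex surface theory~\cite{Gir91,Hon} and the following standard facts. The contact framing of a Legendrian knot is denoted by $ct$.

\begin{enumerate}
\item[(F1)] A $4$-dimensional Weinstein domain consists of a Weinstein domain $W_0\cong\natural_kS^1\times D^3$ and Weinstein $2$-handles attached along a Legendrian link in $\partial W_0$~\cite{Wei,CE}. (Ordering the handles needs only general position. A small exact perturbation of the Liouville form in the interior achieves this without changing $\omega$ or $\xi$.)
\item[(F2)] Suppose that attaching Weinstein $2$-handles along $K'\subset Y$ gives the new boundary $Y'$, with belt circles $K$. Then $K$ is Legendrian, and the Liouville flow gives a contactomorphism $Y\setminus K'\cong Y'\setminus K$. Smoothly, $Y'$ is $(ct-1)$-surgery on $K'$, and $Y$ is $(ct+1)$-surgery on $K$~\cite[Chapter 6]{Gei}.
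\item[(F3)] Symplectically fillable contact structures are tight~\cite{Gro,Eli90}. Up to isotopy, $S^3$ has one positive tight contact structure, and a tight structure on a ball is determined by the characteristic foliation of the boundary~\cite{Eli92}.
\end{enumerate}

\subsection{Recognizing contact handlebodies}

Let $F$ be a compact connected oriented surface with nonempty boundary. Call a pair $(H,\Gamma)$ a \textbf{product} over $F$ if it is diffeomorphic to $(F\times[-1,1],\partial F\times\{0\})$ with corners rounded. Such an $H$ is a handlebody. As usual, standard neighborhoods are considered up to isotopy of their boundaries through convex surfaces. We include the well-known proof of the following criterion.

\begin{lemma}[Giroux~\cite{Gir02}, Torisu~\cite{Tor}]\label{l:product}
Let $H$ be a tight contact manifold with convex boundary and dividing set $\Gamma$. If $(H,\Gamma)$ is a product, then $H$ is a standard neighborhood of a Legendrian graph.
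\end{lemma}

\begin{proof}
The standard neighborhood of a graph with ribbon $F$ is a tight product over $F$, so it suffices to compare two tight structures on the same product. Choose arcs $a_j$ cutting $F$ into a disk. By Giroux flexibility and Legendrian realization, we may assume that the two structures agree near $\partial H$ and that the disks $a_j\times[-1,1]$ are convex with Legendrian boundary. Each disk meets $\Gamma$ twice, so by tightness its dividing set is a single arc. The structures can therefore be made to agree near the disks as well. What remains is a ball, where (F3) applies.
\end{proof}

\subsection{Open books from the Hopf flow}\label{ss:hopf}

Let $\alpha=\sum(x_j\,dy_j-y_j\,dx_j)$ be the standard contact form on $S^3\subset\C^2$. Its Reeb field $R$ generates the Hopf flow $p\mapsto e^{it}p$. Moreover $d\alpha=\pi^*\sigma$, where $\pi\colon S^3\to S^2$ is the Hopf map and $\sigma$ is an area form, which we use to orient $S^2$. For a smooth function $f=u+iv\colon S^3\to\C$, let $J$ be its Jacobian along the contact planes:
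\[
du\wedge dv=J\,d\alpha\quad\text{on }\ker\alpha .
\]

\begin{lemma}\label{l:hopf}
Let $\Lambda$ and $K$ be disjoint Legendrian links in $S^3$. After a Legendrian isotopy of $\Lambda\cup K$, there are an integer $n\geq1$ and a smooth function $f\colon S^3\to\C$ such that
\begin{enumerate}
\item $f(e^{it}p)=e^{int}f(p)$ for all $t$ and $p$,
\item $J\geq0$ everywhere, and $J>0$ on $f^{-1}(0)$,
\item $f=1$ on $\Lambda$ and $f=-1$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=\Lambda\cup K$, adding an unknot if this is empty. Generically $C=\pi(L)$ is immersed with only transverse double points. Over each double point lie two points $p$ and $e^{i\theta}p$ of $L$. The contact flow of a bump function equal to $1$ near $e^{i\theta}p$ agrees with the Hopf flow near that point. For short times it changes this angle $\theta$, changes no other, and creates no double points. We may thus assume that all the angles lie in $\frac{2\pi}{n}\mathbb{Z}$ for some $n$. Then
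\[
f(e^{it}p)=e^{int}\qquad(p\in L)
\]
is a well-defined function on $\pi^{-1}(C)$.

Functions satisfying (1) are the sections of a complex line bundle over $S^2$. We have defined a nonvanishing section along $C$, and it extends smoothly to a neighborhood of $C$ because the crossings are transverse. Let $Q$ be a component of $S^2$ cut along $C$. Since $\partial Q\neq\emptyset$, there is a lift $s\colon Q\to S^3$, and $f\mapsto f\circ s$ trivializes the bundle over $Q$. Along $\partial Q$ we can locally write $s=e^{it}p$ with $p$ moving in $L$. There $f\circ s=e^{int}$, and $s^*\alpha=dt$ because $L$ is Legendrian. So the total winding number of $f\circ s$ around $\partial Q$ is
\begin{equation}\label{eq:stokes}
\frac{n}{2\pi}\int_{\partial Q}s^*\alpha=\frac{n}{2\pi}\int_Q\sigma>0 .
\end{equation}
Hence the section extends over each $Q$ with only positive nondegenerate zeros. This gives a function $f$ satisfying (1), with $f=1$ on $L$ and $J>0$ on $f^{-1}(0)$.

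Choose $0<a<1$ such that $J>0$ on $\{|f|\leq a\}$. Replace $f$ by $h(|f|)f/|f|$, where $h$ is smooth and nondecreasing, $h(x)=x$ near $0$, and $h=1$ on $[a,\infty)$. This multiplies $J$ by $h(|f|)h'(|f|)/|f|$, and so gives (2).

Finally, move $K$ through the links $e^{it}K$ for $0\leq t\leq\pi/n$. Since $f=e^{int}$ on $e^{it}K$, these links miss $\Lambda$, and the last one satisfies (3).
\end{proof}

We record three consequences for use in the next section.

First, $0$ is a regular value of $f$ and $R(\arg f)=n$. So $\arg f$ is an open book with binding $B=f^{-1}(0)$, and the interiors of its pages are transverse to $R$. The surface $\Sigma_0=\{u=0\}$ is the union of two pages, and it splits $S^3$ into two products $(\{\pm u\geq0\},B)$. Their middle pages are $F=f^{-1}[0,\infty)$, which contains $\Lambda$, and $f^{-1}(-\infty,0]$, which contains $K$. The page framings of these links equal $ct$, since both framings are given by $R$.

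Second, let $T$ be the vector field in $\ker\alpha$ with $\iota_Td\alpha=-dv$ on $\ker\alpha$. From (1) and the definition of $J$,
\begin{equation}\label{eq:T}
Ru=-nv,\qquad Rv=nu,\qquad \iota_Td\alpha=nu\,\alpha-dv,\qquad Tu=-J .
\end{equation}
Thus $X=T+vR$ is a contact vector field with $\alpha(X)=v$. It is transverse to $\Sigma_0$, because $Xu=-J-nv^2$ is negative there by (2).

Third, by (2) and compactness there is a constant $c$ with
\begin{equation}\label{eq:positive}
J+\tfrac n2|f|^2\geq c>0 .
\end{equation}

\section{Existence of bisections with divides}\label{s:existence}

We now transfer $f$ to a Weinstein domain and cut along a level set.

\begin{theorem}\label{thm:main}
If $(W,\omega=d\lambda)$ is a compact Weinstein domain of dimension $4$, then $W$ has a bisection with divides.
\end{theorem}

\begin{proof}
Let $Z$ be the Liouville field. Write $W$ as in (F1), with attaching link $\Lambda=\Lambda_1\cup\dots\cup\Lambda_m$ in $Y=\partial W_0$. Choose a Legendrian link $K'\subset Y\setminus\Lambda$ smoothly isotopic to the $k$ circles $S^1\times\{pt\}$. Handles attached along $K'$ would cancel the $1$-handles of $W_0$ smoothly. So Legendrian surgery on $K'$ gives a fillable $S^3$, which is standard by (F3). Use (F2) to identify $Y\setminus K'$ with $S^3\setminus K$. Legendrian isotopies extend to contact isotopies, so we can choose this identification so that $\Lambda$ and $K$ admit a function $f=u+iv$ as in Lemma~\ref{l:hopf}. Enlarging $W_0$ inside $W$ along the flow of $Z$, we make the $2$-handles so thin that they are attached within $\{u>0\}$.

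\smallskip
\noindent\emph{The cut.}
The backward trajectories of $Z$ from $Y\setminus K'$ fill an open subset of $W_0$. It has coordinates $(r,y)$, where $y\in Y\setminus K'$ and $r>0$, in which $\lambda=r\alpha$ and $Z=r\partial_r$. On this set define
\[
U=\sqrt r\,u,\qquad V=\sqrt r\,v,
\]
and extend both functions smoothly over the $2$-handles, with $U>0$ there. For small $\delta>0$ let
\[
W_2=\{U\geq\delta\},\qquad W_1=\overline{W\setminus W_2}.
\]
We take $\delta$ smaller than the minimum of $U$ on the handles. The set $W_2$ is compact, since $\{u\geq0\}$ is a compact subset of $S^3\setminus K$ and $U\geq\delta$ bounds $r$ away from $0$. The hypersurface $H_2=\{U=\delta\}$ is the graph $r=\delta^2/u^2$ over $A=Y\cap\{U\geq\delta\}$.

Put $\Sigma=\partial A\subset\partial W$ and $\Gamma=\Sigma\cap\{v=0\}$. The function $U|_Y$ vanishes transversely along $\Sigma_0$, and $v|_{\Sigma_0}$ vanishes transversely along $B$. So $(\Sigma,\Gamma)$ converges smoothly to $(\Sigma_0,B)$ as $\delta\to0$. For small $\delta$, then, $H_2$ meets $\partial W$ transversely in $\Sigma$, and an isotopy of $Y$ supported near $\Sigma_0$ takes $(A,\Gamma)$ to $(\{u\geq0\},B)$.

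\smallskip
\noindent\emph{The sectors are fillings.}
Since $ZU=U/2$, the field $Z$ points out of $W_1$ along $H_2$, as it does along $H_1$. On $W_2$ we use the primitive
\[
\lambda_2=\lambda-\tfrac{\delta}{c}\,dV
\]
of $\omega$. Its Liouville field is $Z_2=Z+\frac\delta cP$, where $\iota_P\omega=-dV$. In the coordinates above $\omega=dr\wedge\alpha+r\,d\alpha$, so \eqref{eq:T} and \eqref{eq:positive} give
\[
P=\frac1{\sqrt r}\Big(T+\frac v2R-nu\,r\partial_r\Big),\qquad PU=-J-\frac n2|f|^2\leq-c .
\]
Along $H_2$ we get $Z_2U\leq\delta/2-\delta<0$, so $Z_2$ points out of $W_2$ there. The other face $H_3$ lies in the fixed compact set $\partial W\cap\{U\geq0\}$, on which $Z_2\to Z$ as $\delta\to0$. So for small $\delta$, $Z_2$ also points outward along $H_3$. By Remark~\ref{rem:corners}, both sectors are Liouville fillings.

\smallskip
\noindent\emph{The sectors are $1$-handlebodies.}
Sliding along $Z$ gives $W_1\cong W_0$. The part of $W_2$ inside $W_0$ is the region between $H_2$ and $A$, which after rounding is $A\times[0,1]\cong F\times D^2$. Thus $W_2$ is $F\times D^2$ with $2$-handles attached along $\Lambda\subset F\times\{pt\}$.

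Every component of $F\setminus\Lambda$ meets $\partial F$. Otherwise it would have Legendrian boundary and nonzero $d\alpha$-area, contradicting Stokes' theorem. Joining both sides of each $\Lambda_j$ to $\partial F$, we obtain disjoint properly embedded arcs $a_1,\dots,a_m$ such that $a_j$ crosses $\Lambda_j$ once and misses the rest of $\Lambda$. The balls $a_j\times D^2$ are cocores of $1$-handles of $F\times D^2$, and the $2$-handles cancel these. Hence $W_2\cong F'\times D^2$, where $F'$ is $F$ cut along the arcs. Since $W_2$ is connected, it is a boundary sum of copies of $S^1\times D^3$.

\smallskip
\noindent\emph{The splittings are contact Heegaard splittings.}
The manifolds $\partial W$, $\partial W_1$ and $\partial W_2$ are fillable, hence tight. By Lemma~\ref{l:product}, it remains to show that $\Sigma$ is convex with dividing set $\Gamma$ in all three, and that each $(H_i,\Gamma)$ is a product.

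Near $\Sigma$, the flows of $Z$ and $Z_2$ identify $\partial W_1$ and $\partial W_2$ with $\partial W$, carrying the contact forms $\lambda|_{\partial W}$ and $\lambda_2|_{\partial W}$ respectively. For the first form we have the contact vector field $X$ of Section~\ref{ss:hopf}. For the second, take the contact vector field $X_\delta$ with $\lambda_2(X_\delta)=\lambda(X)=rv$. As $\delta\to0$, it converges to $X$ on a fixed neighborhood of $\Sigma_0$. So for small $\delta$ both fields are transverse to $\Sigma$, and both give the dividing set $\Sigma\cap\{v=0\}=\Gamma$.

Finally, $(H_2,\Gamma)\cong(A,\Gamma)$ is the product $(\{u\geq0\},B)$. By (F2), $H_3$ is obtained from this product by $(ct-1)$-surgery on $\Lambda$, and $H_1=\overline{Y\setminus A}$ is obtained from the product $(\{u\leq0\},B)$ in $S^3$ by $(ct+1)$-surgery on $K$. In both cases the link lies on the middle page and $ct$ is the page framing. Such a surgery amounts to cutting along that page and regluing by Dehn twists, so the result is again a product.
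\end{proof}

\begin{remark}\label{rem:genus}
The genus can be read off from $n$. The total area of $\sigma$ is $2\pi$, so by \eqref{eq:stokes} the binding consists of $n$ Hopf fibers. The interior of $F$ is an $n$-fold cover of the $n$-punctured sphere, so $\chi(F)=n(2-n)$ and $\Sigma$ has genus $(n-1)^2$. For example, if $K$ is empty and $\Lambda$ is the standard Legendrian unknot $S^3\cap\mathbb{R}^2$, then $f=z_1^2+z_2^2$ satisfies the conclusions of Lemma~\ref{l:hopf}. This gives a genus-$1$ bisection with divides of the disk cotangent bundle of $S^2$, as in~\cite{IS}.
\end{remark}

\section{Questions}\label{s:questions}

The algorithms of~\cite{IS} remain better suited to drawing diagrams, and their Lefschetz fibration construction controls the genus. In our argument $n$ is a common denominator for the lengths of finitely many Reeb chords, and we have not tried to keep it small.

\begin{question}
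How does the least possible $n$ in Lemma~\ref{l:hopf} compare with the grid number of the Legendrian link?
\end{question}

The primitive $\lambda_2$ is needed only on $W_2$, so the cutting argument may be useful for symplectic manifolds which are not exact.

\begin{question}
Can similar cuts decompose a concave neighborhood of a symplectic divisor, as would be needed in the approach to closed symplectic $4$-manifolds proposed in~\cite{IS}?
\end{question}

\end{document}
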